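\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{On the undecidability of stable base loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

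\begin{document}

\begin{abstract}
We prove that no algorithm computes the stable or the augmented base locus of a big divisor, and that no algorithm decides whether a smooth variety is quasi-affine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a divisor on a smooth projective variety $X$ over $\overline{\qq}$, both given by equations. For a fixed $m$, the linear system $|mD|$ and its base locus can be found by elimination theory. Most notions of positivity, however, involve all the multiples of $D$ at once, and to test them we need to know when to stop. For ampleness this information comes from Siu's effective form of Matsusaka's theorem.

\begin{theorem}\label{siu}\cite{Siu}
Let $D$ be an ample divisor on a smooth projective variety $X$ of dimension $n$. Then $mD$ is very ample as soon as $m$ exceeds an explicit function of $n$, $D^n$ and $K_X\cdot D^{n-1}$.
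\end{theorem}

So ampleness on a smooth projective variety can be decided by looking at a single multiple.

When $D$ is only big, its positivity is described by two closed sets. The stable base locus $\BB(D)$ consists of the common base points of all the systems $|mD|$. The augmented base locus $\BB_+(D)\supseteq \BB(D)$ is the locus where $D$ fails to be ample, see \cite{ELMNP06}. By noetherianity $\BB(D)=\Bs|mD|$ for some $m$, and it is natural to ask whether such an $m$, or at least the set $\BB(D)$, can be computed. As far as we know, this problem has been open. Our main result gives a negative answer.

\begin{theorem}\label{main}
There is an integer $n_0$ with the following property. For any fixed $n\geq n_0$, no algorithm can decide, given a smooth projective variety $X$ of dimension $n$ over $\overline{\qq}$, a big divisor $D$ and a closed point $p\in X$, whether $p\in \BB(D)$. The same holds for $\BB_+(D)$.
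\end{theorem}

The proof is a reduction from Hilbert's tenth problem. Cutkosky's projective bundles \cite{Cut} let us build a linear series out of a convex set, but the existence of a section is then a convex condition, and it is not clear how to encode an integral solution by such a condition. What we encode instead is the statement that a certain convex set is not contained in a solid paraboloid. To detect this, we restrict sections to a fibre power of the Hesse pencil. There the paraboloid corresponds to the N\'eron--Tate height, which is nef and not big. A protrusion, however small, makes the restricted series big.

Applying the same construction a second time, we find that ampleness cannot be decided once projectivity is dropped, even for the trivial line bundle.

\begin{theorem}\label{quasiaffine}
There is an integer $n_1$ such that, for any fixed $n\geq n_1$, no algorithm can decide whether a given smooth quasi-projective variety of dimension $n$ over $\overline{\qq}$ is quasi-affine.
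\end{theorem}

We do not know whether bigness, nefness or semiampleness of a divisor on a projective variety is decidable, and our method does not answer these questions.

Several other pathologies of linear series are known. K\"uronya, Lozovanu and Maclean \cite{KLM} used Cutkosky's construction to produce transcendental volumes, and Lesieutre \cite{Les} showed that the diminished base locus of an $\rr$-divisor need not be closed. Poonen \cite{Poo11} proved that one cannot decide whether some automorphism moves a given point into a given subvariety, and his survey \cite{Poo14} collects further undecidable problems in algebraic geometry. Two ingredients of our proof have clear precedents. Burgos Gil, Kramer and K\"uhn \cite{BKK} described the invariant metric on the universal elliptic curve by infinitely many toric blow-ups at the nodes of the singular fibres, and Lemma \ref{height} is a form of that description. The use of quadratic inequalities to encode diophantine equations goes back to Jeroslow \cite{Jer}.

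\section{Preliminaries}

Varieties are integral and defined over $\overline{\qq}$. The notions below are unchanged by extension of scalars to $\mathbb{C}$. Projective bundles, blow-ups, resolutions of singularities and base loci of single linear systems can all be computed from equations, and we use this without further comment.

\begin{definition}
Let $D$ be a $\qq$-Cartier $\qq$-divisor on a normal projective variety $X$. We set
\[
\BB(D)=\bigcap_{m}\Bs|mD|,\qquad \BB_+(D)=\bigcap_{D\sim_\qq A+N}\Supp N,
\]
where $m$ runs over the positive integers with $mD$ Cartier, $A$ is ample and $N$ is effective. If $W\subseteq X$ is a subvariety of dimension $e>0$, the restricted volume is
\[
\vol_{X|W}(D)=\limsup_{m}\frac{\dim \operatorname{Im}\big(H^0(X,mD)\to H^0(W,mD|_W)\big)}{m^e/e!}.
\]
\end{definition}

If $D'$ is numerically close enough to $D$, then $\BB_+(D')\subseteq\BB_+(D)$. If $A$ is very ample, then $\Bs|mD-A|=\BB_+(D)$ for every sufficiently divisible $m$. See \cite{ELMNP06} for these facts. If $g:X'\to X$ is a resolution, then $\BB_+(g^*D)$ is the union of $g^{-1}\BB_+(D)$ and the exceptional locus \cite[Proposition 2.3]{BBP}. We will produce sections by means of the following result.

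\begin{theorem}\label{elmnp}\cite[Proposition 1.1, Corollary 2.17 and Theorem 5.7]{ELMNP09}
Let $D$ be a $\qq$-divisor on a smooth projective variety $X$.
\begin{enumerate}
\item The set $\BB_+(D)$ has no isolated points.
\item If $D$ is nef and $W\not\subseteq\BB_+(D)$, then $\vol_{X|W}(D)=D^{\dim W}\cdot W$.
\item If $W$ is an irreducible component of $\BB_+(D)$, then $\vol_{X|W}(D')\to 0$ as the class of the $\qq$-divisor $D'$ tends to the class of $D$.
\end{enumerate}
\end{theorem}

Next, let $A$ be an abelian variety over the function field $K$ of a curve, and let $\hat h$ be the N\'eron--Tate height of an ample symmetric divisor. Suppose that $A$ is totally degenerate at some place. Then $A$ is analytically the quotient of a torus by a lattice at that place, and taking valuations of coordinates gives a map $\val$ to a real torus of dimension $\dim A$.

\begin{theorem}\label{gubler}\cite[Theorem 1.1 and Section 5]{Gub}
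In this situation the following hold.
\begin{enumerate}
\item Let $W\subseteq A_{\overline K}$ be a subvariety which is not a torsion translate of an abelian subvariety. Then, for some $\delta>0$, the points of $W$ with $\hat h\leq\delta$ are not Zariski dense in $W$.
\item Let $P_i\in A(\overline K)$ be a sequence with $\hat h(P_i)\to 0$, having only finitely many terms in each proper closed subset. Then the images under $\val$ of the uniform measures on the Galois orbits of the $P_i$ converge weakly to the Haar probability measure.
\end{enumerate}
\end{theorem}

Finally, we need the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav}. The usual statement is reduced to the one below by Skolem's device of introducing a new variable for each product.

\begin{theorem}\label{dprm}
There are an integer $k$ and polynomials $f_1,\dots,f_l\in\zz[x_1,\dots,x_{k-1}]$ of degree at most $2$ such that the following set is not recursive:
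\[
\N=\{\nu\geq 3\;|\; f_1=\dots=f_l=0\text{ has an integral solution with }x_1=\nu\}.
\]
\end{theorem}

We fix $k$, the $f_j$ and $\N$ for the rest of the paper.

\section{Undecidability of base loci}

We begin with a general construction. It attaches to a polytope of divisors a variety whose base loci are governed by heights of curves. The interior of a polytope always means its relative interior.

\begin{definition}\label{datum}
A \emph{datum} consists of:
\begin{enumerate}
\item a normal projective variety $\Sigma$, a Cartier divisor $\Theta$ on it, and a surjective morphism $\Sigma\to\pp^1$ which is smooth outside the fibres over a finite set $C\not\ni 0$;
\item a normal projective variety $B$ and a smooth point $b\in B$;
\item a rational polytope $\Pi$ and affine maps $u\mapsto G_u$ and $u\mapsto L_u$, defined over $\qq$, from $\Pi$ to the $\rr$-Cartier divisors on $\Sigma$ and on $B$, with each $G_u$ supported over $C$;
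\item a positive integer $r$ such that $\Theta+rF-G_u$ is ample for every interior point $u$, where $F$ is the fibre over $0$.
\end{enumerate}
We require that, for some rational interior point $u_*$, the set $\BB_+(L_{u_*})$ has codimension at least $2$ and does not contain $b$.
\end{definition}

We write $\Sigma^\circ$ for the preimage of $\pp^1\setminus C$, and we also write $F$ for the pullback of $0$ to any variety over $\pp^1$. A point $u\in\Pi$ is \emph{active} if it is rational and $b\notin\BB(L_u)$.

A \emph{multisection} is the normalization $\gamma:\Gamma\to\Sigma$ of a curve dominating $\pp^1$. Its degree over $\pp^1$ is denoted by $d_\gamma$. For $v\in\Gamma$, we let $\ord_v G_u$ be the coefficient of $v$ in $\gamma^*G_u$. For a finite nonempty set $I\subset\Pi$ we put
\[
h_I(\gamma)=\frac{1}{d_\gamma}\Big(\Theta\cdot\gamma-\sum_{v\text{ over }C}\ \min_{u\in I}\ord_vG_u\Big).
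\]
Enlarging $I$ can only increase $h_I$.

\begin{theorem}\label{structure}
From a datum one can compute a normal projective variety $X$ over $\pp^1$, a big $\qq$-Cartier $\qq$-divisor $D$, a smooth open set $U\subseteq X$ whose complement has codimension at least $2$, and an embedding $\Sigma^\circ\hookrightarrow U$ over $\pp^1$. If $V\subset X$ is the closure of $\Sigma^\circ$, they have the following properties.
\begin{enumerate}
\item $\BB_+(D)\cap U\subseteq V$ and $\BB_+(D+rF)\cap U=\emptyset$.
\item If $V\not\subseteq\BB(D)$, then there are $m>0$, a finite set $I$ of active points and a nonzero $f\in H^0(\Sigma^\circ,m\Theta)$ such that
\[
\ord_v\gamma^*f\geq m\min_{u\in I}\ord_vG_u
\]
for every multisection $\gamma$ and every $v$ over $C$.
\item Suppose that for each $\epsilon>0$ there is a finite set $I$ of active interior points such that $h_I\geq-\epsilon$ on all multisections. Let $W\subseteq\Sigma^\circ$ be a closed subvariety. Assume that either
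\begin{enumerate}
\item $W$ lies in a fibre, or
\item there are $\delta>0$ and a finite set $I$ of active interior points such that $h_I\geq\delta$ on all multisections generically contained in some fixed dense open subset of $W$.
\end{enumerate}
Then the closure of $W$ is not an irreducible component of $\BB_+(D)$.
\end{enumerate}
The dimension of $X$ depends only on $\dim\Sigma$, $\dim B$ and the number of vertices of $\Pi$.
\end{theorem}

\begin{proof}
Let $u_0,\dots,u_s$ be the vertices of $\Pi$, each listed twice. On $\Sigma\times B$, let $M_u$ be the sum of the pullbacks of $\Theta+rF-G_u$ and $L_u$. Choose $m_0$ so that all the divisors $m_0G_{u_i}$ and $m_0L_{u_i}$ are Cartier. Consider the bundle of one-dimensional quotients
\[
\rho:X_0=\pp\Big(\bigoplus_{i}\oo(m_0M_{u_i})\Big)\to\Sigma\times B,
\]
and let $m_0D_0$ be a tautological divisor. If $m_0$ divides $m$, then
\begin{equation}\label{sum}
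H^0(X_0,mD_0)=\bigoplus H^0\big(\Sigma,m(\Theta+rF-G_u)\big)\otimes H^0(B,mL_u),
\end{equation}
where the sum is over the ways of writing a point $u$ as an average of $m/m_0$ of the $u_i$.

Trivialize each $\oo(m_0L_{u_i})$ at $b$. Over $\Sigma^\circ\times\{b\}$ all the summands $\oo(m_0M_{u_i})$ are then identified with $\oo(m_0(\Theta+rF))$, and the sum map defines an embedding $\Sigma^\circ\hookrightarrow X_0$. Let $V_0$ be the closure of its image. Restriction to $\Sigma^\circ$ evaluates the second factors in \eqref{sum} at $b$ and adds up the results.

We claim that $\BB_+(D_0)$ has codimension at least $2$ and misses $\Sigma^\circ$. Let $H_i\sim m_0(D_0-\rho^*M_{u_i})$ be the coordinate hyperplanes, which are disjoint from $\Sigma^\circ$. For any convex combination $u_*=\sum\lambda_iu_i$ we have
\[
D_0\sim_\qq \eta D_0+(1-\eta)\Big(\rho^*M_{u_*}+\frac{1}{m_0}\sum\lambda_iH_i\Big).
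\]
Since $D_0$ is $\rho$-ample, taking $\eta>0$ small shows that $\BB_+(D_0)$ lies in the union of the preimage of $\BB_+(L_{u_*})$ and of the $H_i$ with $\lambda_i>0$. Each vertex was listed twice, so any one $\lambda_i$ can be taken to be zero. This proves the claim.

Choose a very ample $A$ on $X_0$ such that $\mathcal I_{V_0}(A)$ is globally generated. By the claim, trying successive multiples of $m_0$ we find an integer $w$ such that $Z=\Bs|wD_0-2A|$ has codimension at least $2$ and misses $\Sigma^\circ$. Let $X\to X_0$ be the blow-up of $\mathcal I_{V_0}+\oo(-rwF)$, and let $\oo_X(-R)$ be the inverse image of this ideal. Omitting pullbacks from the notation, set
\[
D=D_0-\frac1wR,\qquad U=X_{\mathrm{reg}}\setminus Z.
\]
Along the centre of the blow-up, $X_0$ and $V_0$ are smooth over $\pp^1$. So the ideal has the form $(y_1,\dots,y_e,t^{rw})$, where $t$ is a coordinate on $\pp^1$ and $y_1,\dots,y_e,t$ are part of a system of parameters. The charts of this blow-up show that $X$ is normal, that $\Sigma^\circ$ lifts to an embedding in $U$, and that $R|_{\Sigma^\circ}=rwF$. They also show that
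\begin{equation}\label{free}
\Bs|A-R|\subseteq V,\qquad \Bs|A+rwF-R|=\emptyset.
\end{equation}

For (1), write
\[
wD=(wD_0-2A)+(1-\eta)(A-R)+\big((1+\eta)A-\eta R\big).
\]
The last term is ample for small $\eta>0$, so $D$ is big and $\BB_+(D)\subseteq Z\cup V$. Adding $rwF$ and using the second half of \eqref{free} gives $\BB_+(D+rF)\subseteq Z$.

For (2), take a section of $mD$ which does not vanish on $V$, with $w\mid m$, and view it as a section of $mD_0$. Its restriction to $\Sigma^\circ$ is a section of $m(\Theta+rF)$ vanishing along $mrF$, so it is a nonzero section $f$ of $m\Theta$. By \eqref{sum}, as a rational section $f$ is a finite sum of elements of $H^0(\Sigma,m(\Theta+rF-G_u))$ with $u$ active. The inequality follows.

It remains to prove (3). Fix a resolution $X'\to X$ which is an isomorphism over $U$, and an ample divisor $A'$ on $X'$. We still write $W$ for its closure on any model. By Theorem \ref{elmnp}(1) and (3), we may assume that $\dim W>0$, and it suffices to bound $\vol_{X'|W}(D+\epsilon F+\epsilon A')$ away from zero for rational $\epsilon>0$.

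Given $\epsilon$, choose $I$ with $h_I\geq-\epsilon$. In case (b), enlarge it so that it also contains the set given there. Let $m$ be a sufficiently divisible multiple of $w$. The base locus of $|mD_0|$ lies in $Z$. So we can resolve it by a smooth model $X_1\to X'$ which is an isomorphism over $U$. Let $mP$ be the free part on $X_1$, and put
\[
Q=P-\frac1wR+\epsilon F.
\]

Let $\gamma$ be a multisection, which we also regard as a curve in $X_1$. For each $u\in I$, the system $|m(\Theta+rF-G_u)|$ is free and $mL_u$ has a section which does not vanish at $b$. The corresponding summands of \eqref{sum} therefore generate on $\Gamma$ a line bundle of degree $md_\gamma(h_I(\gamma)+r)$. It is a subsheaf of the pullback of $\oo(mP)$. As $R\cdot\gamma=rwd_\gamma$, we obtain
\begin{equation}\label{degree}
Q\cdot\gamma\geq d_\gamma\big(h_I(\gamma)+\epsilon\big)\geq0.
\end{equation}

We show that $Q$ is nef. Let $\Gamma\subset X_1$ be any other curve. If $\Gamma$ misses $R$, then $Q\cdot\Gamma\geq0$ because $P$ and $F$ are nef. If $\Gamma$ meets $R$, then its image in $X_0$ is not contained in $Z$, so it is not contained in some $N\in|wD_0-2A|$. The fixed part of $|mD_0|$ on $X_1$ is at most $\frac mwN$, and hence $wP\cdot\Gamma\geq 2A\cdot\Gamma$. Moreover $(A-R)\cdot\Gamma\geq0$ by \eqref{free}, since either $F\cdot\Gamma=0$ or the image of $\Gamma$ is not contained in $V$. So again $Q\cdot\Gamma\geq0$.

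The divisor $D+\epsilon F-Q$ is effective and does not contain $W$. The set $\BB_+(Q+\epsilon A')$ lies in the exceptional locus of $X_1\to X'$. By Theorem \ref{elmnp}(2),
\[
\vol_{X'|W}(D+\epsilon F+\epsilon A')\geq (Q+\epsilon A')^{\dim W}\cdot W\geq Q^{\dim W}\cdot W.
\]
On each fibre of $\Sigma^\circ$, the divisor $Q$ is numerically equivalent to $\Theta$, which is ample there. This settles case (a). Otherwise $W$ dominates $\pp^1$, say $\dim W=e+1$. Cut $W$ by $e$ general members of a large multiple of an ample class close to $Q$, and apply \eqref{degree} to the resulting multisection. In the limit we find
\[
Q^{e+1}\cdot W\geq\delta\,(Q^e\cdot F\cdot W)=\delta\,(\Theta^e\cdot F\cdot W).
\]
The right side is positive and independent of $\epsilon$.
\end{proof}

\begin{remark}
The integer $w$ is found without knowing $\delta$. This is essential, because in our application $\delta$ depends on the size of a solution of a diophantine equation. Theorem \ref{elmnp}(3) is what allows us to lift sections with this fixed $w$.
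\end{remark}

We now describe the variety $\Sigma$ that we will use. Let $S\to\pp^1$ be the blow-up of the plane at the nine base points of the Hesse pencil of cubics, and let $H$ be the pullback of a line. There are four singular fibres, each a triangle of lines. Let $C$ be the set of critical values, and choose the coordinate on $\pp^1$ so that $0\notin C$. We take one of the base points, which is a flex, as origin on the fibres.

Let $\Sigma$ be the $k$-th fibre power of $S$ over $\pp^1$. It has toroidal singularities, so it is normal. Let $\Theta$ be the sum of the $k$ pullbacks of $H$. For $c\in C$, let $F_c$ be the fibre of $\Sigma$ over $c$. Let $\Phi^c_{ij}$, with $1\leq i\leq k$ and $0\leq j\leq2$, be the pullbacks of the sides of the triangle by the $i$-th projection. Thus $\sum_j\Phi^c_{ij}=F_c$ for each $i$.

Let $\Delta\subset\rr^3$ be the convex hull of the standard basis. Let $\gamma:\Gamma\to\Sigma$ be a multisection, and let $v\in\Gamma$ lie over $c\in C$ with ramification index $e_v$. The \emph{position} of $v$ is
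\[
\pos(v)=\frac{1}{e_v}\big(\ord_v\Phi^c_{ij}\big)_{i,j}\in(\partial\Delta)^k\subset\rr^{3k}.
\]
Writing $|\cdot|$ for the Euclidean norm, we set
\[
h(\gamma)=\frac1{d_\gamma}\Big(\Theta\cdot\gamma-\sum_{v\text{ over }C}e_v\,\frac{k-|\pos(v)|^2}{4}\Big).
\]

\begin{lemma}\label{height}
Up to a positive constant, $h$ is the N\'eron--Tate height of $\Theta$ on the generic fibre of $\Sigma$.
\end{lemma}

\begin{proof}
The formula for $h$ is unchanged if $\Gamma$ is replaced by a finite cover, and it is a sum over the $k$ factors. So we may compute on $S$. Let $d=d_\gamma$, let $S'$ be the minimal resolution of $S\times_{\pp^1}\Gamma$, and let $\sigma\subset S'$ be the section given by $\gamma$. The fibre of $S'$ at a point $v$ over $C$ is a cycle of $3e$ curves, where $e=e_v$. Since $\sum_v e_v=4d$, we get $\chi(\oo_{S'})=d$ and $\sigma^2=-d$.

Up to order, $e\pos(v)=(\alpha,\beta,0)$ with $\alpha+\beta=e$. The pullback of $H$ has degree $1$ on three equally spaced curves of the cycle and degree $0$ on the others. The section $\sigma$ meets the curve at distances $\alpha$ and $\beta$ from two consecutive ones among these three.

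Put $M=H-3\sigma$, so that $M^2=-8d-6H\cdot\sigma$. Let $Y_v$ be a $\qq$-divisor supported on the fibre at $v$ such that $M+Y_v$ has degree zero on each of its components. Going around the cycle, the successive differences of the coefficients of $Y_v$ are, up to a common sign,
\[
2-\frac{\alpha}{e},\qquad -1-\frac{\alpha}{e},\qquad -\frac{\alpha}{e},\qquad 1-\frac{\alpha}{e}
\]
on arcs of lengths $\alpha,\beta,e,e$ respectively. The sum of the squares of all the differences is $-Y_v^2=2e+3\alpha\beta/e$. Since $1-|\pos(v)|^2=2\alpha\beta/e^2$, we obtain
\[
-\Big(M+\sum_vY_v\Big)^2=6H\cdot\sigma-3\sum_v\frac{\alpha\beta}{e}=6d\,h(\gamma).
\]
By \cite{Shi}, the left side is the self-pairing of the point $-3\sigma$ in the Mordell--Weil lattice of $S'$. This is a fixed positive multiple of $d$ times the N\'eron--Tate height of $\gamma$.
\end{proof}

At each $c\in C$ the generic fibre of $S$ is a Tate curve, and the component of the special fibre met by a point is determined by its valuation \cite[Chapter V]{Sil}. Hence the generic fibre of $\Sigma$ is totally degenerate at $c$. The real torus of Theorem \ref{gubler} is identified with $(\partial\Delta)^k$, and $\val$ is identified with $\pos$. In particular, torsion points occupy all rational positions. The measure attached to the Galois orbit of $\gamma$ is
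\[
\mu^c_\gamma=\sum_{v\text{ over }c}\frac{e_v}{d_\gamma}\,\delta_{\pos(v)}.
\]

Consider the polytope $\Pi_0=\Delta^k\times[0,k+2]$ and the solid paraboloid
\[
\PP=\{(z,s)\in\Pi_0\;|\;s\geq|z|^2\}.
\]
For $(z,s)\in\Pi_0$ and $c\in C$, define
\[
G^c_{z,s}=\frac{k+s}{4}F_c-\frac12\sum_{i,j}z_{ij}\Phi^c_{ij}.
\]
If $v$ lies over $c$, then completing the square gives
\begin{equation}\label{square}
\frac{\ord_vG^c_{z,s}}{e_v}=\frac{k-|\pos(v)|^2}{4}+\frac{|\pos(v)-z|^2+s-|z|^2}{4}.
\end{equation}
So the local terms of $h$ are the minima of $\ord_vG^c_{z,s}$ over $\PP$. The next two lemmas construct a convex set which contains $\PP$, and is strictly larger exactly when $\nu\in\N$.

Let $\varphi:\rr\to\rr$ be the function which equals $t^2$ at the integers and is linear between consecutive integers. Then
\[
\varphi(t)=\max_{m\in\zz}\big((2m+1)t-m(m+1)\big),\qquad \varphi(t)-t^2\geq\tfrac12\operatorname{dist}(t,\zz).
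\]

\begin{lemma}\label{psi}
Given an integer $\nu\geq3$, one can compute rational quadratic polynomials $q_1,\dots,q_J$ on $\rr^k$, with positive definite quadratic parts and with $J$ independent of $\nu$, such that the function
\[
\psi(x)=\frac12\sum_{i<k}\varphi(x_i)+\max_jq_j(x)
\]
has the following properties.
\begin{enumerate}
\item If $\nu\notin\N$, then $\psi(x)\geq|x|^2$ for all $x$.
\item If $\nu\in\N$, then $|x|^2-1<\psi(x)<|x|^2$ for some $x\in\zz^{k-1}\times\rr$ with $|x|\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_0=x_1-\nu$. Let $g_1,\dots,g_J$ be the polynomials
\[
x_k,\qquad 1-x_k,\qquad 1\pm x_kx_i\quad(i<k),\qquad \tfrac12\pm f_j\quad(0\leq j\leq l),
\]
and let $g$ be their minimum. Let $\|f_j\|$ be the sum of the absolute values of the coefficients of $f_j$. Choose a rational $\kappa\in(0,\frac14)$ such that $24\kappa\|f_j\|<1$ for all $j$, and such that each
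\[
q_j=|x|^2-\frac12\sum_{i<k}x_i^2-\kappa g_j
\]
has positive definite quadratic part. Then
\[
\psi(x)-|x|^2=\frac12\sum_{i<k}\big(\varphi(x_i)-x_i^2\big)-\kappa g(x).
\]
If $\nu\in\N$, take an integral solution $(x_1,\dots,x_{k-1})$ and a small $x_k>0$. Then $0<g(x)\leq\frac12$, which gives (2).

Conversely, suppose that $\psi(x)<|x|^2$. Then $g(x)>0$, so $0<x_k<1$, $x_k|x_i|<1$ and $|f_j(x)|<\frac12$. Since $g(x)\leq x_k$, the nearest integer $\bar x_i$ to $x_i$ satisfies $|\bar x_i-x_i|<4\kappa x_k$ for $i<k$. Replacing the $x_i$ by the $\bar x_i$ therefore changes each monomial of degree at most $2$ by less than $12\kappa$. Hence $|f_j(\bar x)|<1$ for all $j$. These values are integers, so they vanish and $\nu\in\N$.
\end{proof}

\begin{lemma}\label{cone}
Given $\nu\geq3$, one can compute a smooth projective variety $B$, a point $b\in B$, a rational polytope $\Pi$, and rational affine maps $u\mapsto L_u$ and $\lambda:\Pi\to\Pi_0^4$, with $B$ and $\Pi$ independent of $\nu$, such that the following hold.
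\begin{enumerate}
\item The divisor $L_u$ is ample for some rational interior point $u$, and $b\notin\BB_+(L_u)$ whenever $L_u$ is big.
\item If $u$ is an interior point, all the $z$-coordinates of $\lambda(u)$ are less than $1$.
\item The image under $\lambda$ of $\{u\;|\;L_u\text{ is pseudo-effective}\}$ is $\K\times\PP^3$, where $\K\supseteq\PP$.
\item If $\nu\notin\N$, then $\K=\PP$. If $\nu\in\N$, then $\K$ contains a point $(z^\circ,s^\circ)$ with $z^\circ\in(\partial\Delta)^k$ and $s^\circ<|z^\circ|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two kinds of factors. Fix an elliptic curve $E$. A real symmetric $N\times N$ matrix determines, linearly, an $\rr$-divisor on $E^N$ with that Hermitian form. The divisor is pseudo-effective if and only if the matrix is positive semidefinite. It is big if and only if it is ample, that is, if and only if the matrix is positive definite. Let $B_0=E^{3k+1}$, and attach to $(z,s)\in\Pi_0$ the matrix
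\[
\begin{pmatrix}\mathrm{Id}&z\\ z^{T}&s\end{pmatrix}.
\]
The resulting divisor is pseudo-effective exactly on $\PP$.

For the second kind, let $T$ be the blow-up of the plane at the base points of a general pencil of cubics. Its fibres are irreducible, of class $F_T=-K_T$. By adjunction, its negative curves are the sections. Let $b_T$ be a singular point of a fibre, so that no section passes through $b_T$. The augmented base locus of a big divisor on a surface is a union of negative curves, and so on $T$ it never contains $b_T$.

Let $O$ be the exceptional curve over one base point, and let $O'$ be the strict transform of the line joining it to a second one. The class $Y=O'-O-2F_T$ is orthogonal to $O$ and $F_T$, and $Y^2=-4$. The classes $O_m=O+mY+2m^2F_T$, for $m\in\zz$, satisfy
\[
O_m\cdot F_T=1,\qquad O_m\cdot O_{m'}=2(m-m')^2-1.
\]
By Riemann--Roch each $O_m$ is effective, so it is a section plus fibres, and $O_m^2=-1$ shows that it is a section. Hence $O_m+O_{m+1}$ is nef. Now
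\[
(aO+xY+2yF_T)\cdot(O_m+O_{m+1})=4\big(y-(2m+1)x+m(m+1)a\big).
\]
Thus, for $a>0$, if $aO+xY+2yF_T$ is pseudo-effective then $y\geq a\varphi(x/a)$. Conversely, this inequality makes the class a nonnegative combination of $F_T$ and two consecutive $O_m$.

Let $\Pi_1$ be the box of points $(a,x,y)\in[0,1]\times[-\frac12,\frac12]^k\times[0,2]^{k-1}$, and let $B_1=T^{k-1}\times(E^{k+1})^J$. Write the polynomials of Lemma \ref{psi} as $q_j(x)=x^TQ_jx+\ell_j(x)+c_j$, with $\ell_j$ linear. To $(a,x,y)$ we attach the divisor which is $aO+x_iY+2y_iF_T$ on the $i$-th copy of $T$, and which is given by
\[
\begin{pmatrix}aQ_j^{-1}&x\\ x^T&1-\frac12\sum_i y_i-\ell_j(x)-c_ja\end{pmatrix}
\]
on the $j$-th copy of $E^{k+1}$. It is ample when $x=0$, $y_i=1/k$ and $a>0$ is small. For $a=0$, it can be pseudo-effective only if $x=0$. For $a>0$, taking Schur complements shows that it is pseudo-effective if and only if
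\[
y_i\geq a\varphi(x_i/a)\quad\text{and}\quad \frac12\sum_i y_i+aq_j(x/a)\leq1\qquad\text{for all }i,j.
\]
These conditions imply $a\psi(x/a)\leq1$. So if $\nu\notin\N$, pseudo-effectivity forces $a\geq|x|^2$. If $\nu\in\N$, let $x'$ be the point of Lemma \ref{psi}(2), and take $a=1/\psi(x')$, $x=ax'$ and $y_i=a(x_i')^2$. This point lies in $\Pi_1$, it satisfies the conditions, and it has $a<|x|^2$.

Define $\lambda_1:\Pi_1\to\Pi_0$ by
\[
(z_{i0},z_{i1},z_{i2})=\big(\tfrac12+x_i,\ \tfrac12-x_i,\ 0\big),\qquad s=\tfrac k2+2a.
\]
Then $z\in(\partial\Delta)^k$ and $s-|z|^2=2(a-|x|^2)$.

Let $\Pi_2$ be the join of $\Pi_0$ and $\Pi_1$. Its points are the formal combinations $(1-\theta)u'+\theta u''$ with $u'\in\Pi_0$, $u''\in\Pi_1$ and $0\leq\theta\leq1$. Send such a point to $(1-\theta)u'+\theta\lambda_1(u'')\in\Pi_0$. Attach to it the divisor on $B_0\times B_1$ which is $1-\theta$ times the divisor of $u'$ plus $\theta$ times the divisor of $u''$. Finally, take
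\[
\Pi=\Pi_2\times\Pi_0^3,\qquad B=(B_0\times B_1)\times B_0^3,
\]
with the product maps, and let $b$ be a point whose coordinate on each copy of $T$ is $b_T$.

A sum of pullbacks from the factors of a product is pseudo-effective, big or ample exactly when each term is so on its factor. This gives (1). It also gives (3) and (4), where $\K$ is the convex hull of $\PP$ and the image under $\lambda_1$ of the pseudo-effective part of $\Pi_1$. Property (2) holds because, in each factor, an interior point gives positive weight to an interior point of $\Pi_0$.
\end{proof}

All the pieces of the reduction are now in place.

\begin{proof}[Proof of Theorem \ref{main}]
Given $\nu\geq3$, take $\Sigma$ and $\Theta$ as above, and $B$, $b$, $\Pi$, $L_u$ from Lemma \ref{cone}. Index the four factors of $\Pi_0^4$ by $C$, with $c_0\in C$ corresponding to the first. Write $\lambda(u)=(z^c(u),s^c(u))_{c\in C}$, and set
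\[
G_u=\sum_{c\in C}G^c_{z^c(u),s^c(u)},\qquad r=2k+3.
\]
Numerically, $\Theta+rF-G_u$ is a sum of $k$ pullbacks from $S$. Each comes from a divisor of the form $H+\frac12\sum_{c,j}z^c_j\Phi^c_j+\eta F$, where $\eta>0$, $z^c\in\Delta$ and the $\Phi^c_j$ are the sides of the triangles. This divisor is effective. It has degree $\frac32(1-z^c_j)$ on $\Phi^c_j$ and positive degree on every other curve. By Lemma \ref{cone}(2) and Nakai's criterion, it is ample when $u$ is interior. So we have a datum. Let $X$, $D$, $U$, $V$ be given by Theorem \ref{structure}.

Fix, once and for all, a point $p$ in a smooth fibre of $\Sigma$ whose $k$ coordinates are linearly independent over $\zz$. We regard $p$ as a point of $U$, and we claim that
\begin{equation}\label{dichotomy}
\nu\notin\N\ \Longrightarrow\ p\in\BB(D),\qquad\quad \nu\in\N\ \Longrightarrow\ p\notin\BB_+(D).
\end{equation}

Suppose first that $\nu\notin\N$ and that $V\not\subseteq\BB(D)$. Take $m$, $I$ and $f$ as in Theorem \ref{structure}(2). By Lemma \ref{cone}, $\lambda(I)\subset\PP^4$. Let $\gamma$ be a torsion multisection with $\gamma^*f\neq0$. Counting the zeros of $\gamma^*f$ gives $h_I(\gamma)\geq0$, while $h(\gamma)=0$ by Lemma \ref{height}. By \eqref{square}, this forces the position of every $v$ over $C$ to lie in the finite set $\{z^c(u)\;|\;u\in I,\ c\in C\}$.

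On the other hand, infinitely many torsion points of the generic fibre of $S$ have a position which is not the first component of any member of this set. The torsion points of the generic fibre of $\Sigma$ with such a first coordinate are Zariski dense, and $f$ vanishes at all of them. So $f=0$, a contradiction. Hence $p\in V\subseteq\BB(D)$.

Suppose now that $\nu\in\N$. With $(z^\circ,s^\circ)$ as in Lemma \ref{cone}(4), define a continuous function on $(\partial\Delta)^k$ by
\[
\chi(z)=\tfrac14\max\{0,\ |z^\circ|^2-s^\circ-|z-z^\circ|^2\}.
\]
It is nonnegative and not identically zero. By Lemma \ref{cone}(1), the active interior points are dense in the set where $L_u$ is pseudo-effective. So their images are dense in the compact set $\K\times\PP^3$. Apply \eqref{square} at points close to $(\pos(v),|\pos(v)|^2)$ and to $(z^\circ,s^\circ)$. We find, for every $\epsilon>0$, a finite set $I$ of active interior points such that
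\begin{equation}\label{bump}
h_I(\gamma)\geq h(\gamma)+\int\chi\,d\mu^{c_0}_\gamma-\epsilon
\end{equation}
for all multisections $\gamma$. In particular $h_I\geq-\epsilon$, so Theorem \ref{structure}(3) applies.

Assume that $p\in\BB_+(D)$. By Theorem \ref{structure}(1), a component of $\BB_+(D)$ through $p$ is the closure of a subvariety $W\subseteq\Sigma^\circ$. By case (a) of Theorem \ref{structure}(3), $W$ dominates $\pp^1$. We will find $\delta>0$ such that
\begin{equation}\label{gap}
h(\gamma)+\int\chi\,d\mu^{c_0}_\gamma\geq2\delta
\end{equation}
for all multisections in $W$ outside a proper closed subset. Taking $\epsilon=\delta$ in \eqref{bump} then contradicts case (b).

If $W=\Sigma^\circ$ and there is no such $\delta$, we can choose multisections $\gamma_i$ for which both terms in \eqref{gap} tend to zero. As $\Sigma$ has countably many closed subsets, we can arrange that each proper one contains only finitely many $\gamma_i$. By Theorem \ref{gubler}(2), the integrals then tend to the Haar integral of $\chi$. This is positive, which is absurd.

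Let then $W\neq\Sigma^\circ$. The generic fibre of $S$ has no complex multiplication. So a torsion translate of a proper abelian subvariety of its $k$-th power lies in the kernel of a nonzero integral linear form. Since $p\in W$, no such form vanishes on $W$. Theorem \ref{gubler}(1) therefore applies to the components of the geometric generic fibre of $W$, and it gives \eqref{gap}. This proves \eqref{dichotomy}.

Finally, replace $X$ by a resolution which is an isomorphism over $U$, and $D$ by a Cartier multiple of its pullback. This preserves \eqref{dichotomy}. Since $\BB(D)\subseteq\BB_+(D)$, an algorithm for membership in either locus would decide $\N$, against Theorem \ref{dprm}. The dimension $n_0$ of $X$ does not depend on $\nu$. For $n>n_0$ we take the product with $\pp^{n-n_0}$ and add the pullback of a hyperplane.
\end{proof}

In particular, Theorem \ref{siu} has no counterpart for stable base loci, even if the bound is allowed to depend on all the defining equations.

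\begin{corollary}
Fix $n\geq n_0$, and consider big divisors $D$ on smooth projective varieties of dimension $n$.
\begin{enumerate}
\item No algorithm computes an integer $m$ with $\Bs|mD|=\BB(D)$.
\item No algorithm decides whether a given prime divisor is a fixed component of $|mD|$ for all $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
An algorithm as in (1) would compute $\BB(D)$. For (2), blow up $p$. The exceptional divisor lies in the stable base locus of the pullback of $D$ if and only if $p\in\BB(D)$.
\end{proof}

\section{Undecidability of quasi-affineness}

When $\nu\in\N$, the divisor $D$ constructed above is ample near $p$, but we have no control on the size of the neighbourhood. To obtain an open set that can be written down, we apply Theorem \ref{structure} again. This time $(X,p)$ plays the role of $(B,b)$, and $\Sigma$ is a curve.

\begin{lemma}\label{second}
Given $\nu\geq3$, one can compute a normal projective variety $\widetilde X$ of dimension independent of $\nu$, a big Cartier divisor $\widetilde D$, and a smooth open set $\widetilde U\subseteq \widetilde X$ whose complement has codimension at least $2$, such that
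\begin{enumerate}
\item if $\nu\notin\N$, then $\BB(\widetilde D)\cap \widetilde U\neq\emptyset$, and
\item if $\nu\in\N$, then $\BB_+(\widetilde D)\cap \widetilde U=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$, $D$, $F$, $r$ and $p$ be as in \eqref{dichotomy}, before the final resolution. Take
\[
\Sigma=\pp^1,\quad C=\{\infty\},\quad\Theta=0,\quad (B,b)=(X,p),\quad\Pi=[-r-1,1],
\]
\[
G_u=-u\cdot\infty,\qquad L_u=D-uF,
\]
with $r+2$ in the place of $r$. By Theorem \ref{structure}(1), the point $u_*=-r$ satisfies the requirement of Definition \ref{datum}, so this is a datum. Let $\widetilde X$, $\widetilde D$, $\widetilde U$ and $\widetilde V$ be the output of Theorem \ref{structure}. Here $\widetilde V$ is a curve. The only multisection is $\pp^1$ itself, and on it $h_I=\max I$.

If $\nu\notin\N$, then $p\in\BB(D)\subseteq\BB(D-uF)$ for $u\geq0$. So every active point is negative. A section $f$ as in Theorem \ref{structure}(2) would then be a nonzero polynomial vanishing at infinity. Hence $\widetilde V\subseteq\BB(\widetilde D)$, which gives (1).

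If $\nu\in\N$, then $p\notin\BB_+(D)$, so every small positive rational $u$ is active. Theorem \ref{structure}(3) shows that $\widetilde V$ is not a component of $\BB_+(\widetilde D)$. But a component which meets $\widetilde U$ is contained in $\widetilde V$ by Theorem \ref{structure}(1). It cannot be a point, by Theorem \ref{elmnp}(1) applied on a resolution. This gives (2). To finish, replace $\widetilde D$ by a Cartier multiple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quasiaffine}]
Let $\Omega$ be the complement of the zero section in the total space of $\oo_{\widetilde U}(-\widetilde D)$. It is smooth and quasi-projective, and its dimension $n_1$ does not depend on $\nu$. Since $\widetilde X$ is normal, $\widetilde X\setminus \widetilde U$ has codimension at least $2$ and $\widetilde D$ is big, we have
\[
H^0(\Omega,\oo_\Omega)=\bigoplus_{j\in\zz}H^0(\widetilde U,j\widetilde D)=\bigoplus_{j\geq0}H^0(\widetilde X,j\widetilde D).
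\]

If $\nu\notin\N$, then all these functions are constant on the fibre of $\Omega$ over a point of $\BB(\widetilde D)\cap \widetilde U$. So $\Omega$ is not quasi-affine.

If $\nu\in\N$, then $\BB_+(\widetilde D)$ misses $\widetilde U$, so a multiple of $\widetilde D$ embeds $\widetilde U$ in a projective space. Thus $\widetilde U$ is covered by affine open sets of the form $\{\sigma\neq0\}$, where $\sigma$ is a section of a multiple of $\widetilde D$. Their preimages are affine, they cover $\Omega$, and each is the locus where a regular function on $\Omega$ does not vanish. So $\Omega$ is quasi-affine.

An algorithm for quasi-affineness in dimension $n_1$ would therefore decide $\N$. For $n>n_1$ we replace $\Omega$ by $\Omega\times\mathbb{A}^{n-n_1}$.
\end{proof}

The dimensions $n_0$ and $n_1$ given by the proof are very large, and we have not tried to reduce them. We do not know whether the stable base locus of a big divisor on a threefold is computable.

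\end{document}
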